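\documentclass[12pt]{article}
\usepackage[a4paper, total={17cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Surfaces with many $D_4$ singularities and extremal rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every even $d\ge4$, we construct a surface of degree $d$ in complex projective three-space which has only rational double points, at least $d(d-2)^2/8$ of them of type $D_4$. This raises the asymptotic lower bound for the maximal number of such points from $\frac5{48}d^3$, which comes from a surface of Bonnaf\'e, to $\frac18d^3$. Miyaoka's upper bound is $\frac{16}{117}d^3$. All the surfaces are inverse images of one quadratic cone under symmetric cubes of rational functions with many points of local degree three. Their singular loci are determined completely. In degree $24$ we obtain an explicit surface with $1518$ points of type $D_4$, the previous record being $1440$.
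\end{abstract}

MSC2020: 14J17, 14J70 (14B05, 14H57)

Key words: surfaces with many singularities, rational double points, Miyaoka's bound, symmetric products, osculating conics, Belyi functions, Latt\`es maps.

\tableofcontents

\section{Introduction}

How many singular points of a given type can a surface of degree $d$ in $\PP^3=\PP^3(\CC)$ have? The question goes back to the nineteenth century, and even the asymptotic answer for rational double points is unknown. This paper deals with the type $D_4$, given by $v^2+u^3+w^3=0$. It is the first rational double point which is not a cyclic quotient. We denote by $\mu_{D_4}(d)$ the largest number of $D_4$ points on a surface of degree $d$ with only rational double points.

An upper bound was found by Miyaoka \cite{Miy}. If such a surface has degree $d\ge4$, and its singular points $p$ have Milnor numbers $m_p$ and local fundamental groups $G_p$, then
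$$
\sum_p\left(m_p+1-\frac1{|G_p|}\right)\le\frac23\,d(d-1)^2.
$$
A point of type $D_4$ contributes $39/8$ to the sum, so
\begin{equation}\label{eq:miyaoka}
\mu_{D_4}(d)\le\frac{16}{117}\,d(d-1)^2 .
\end{equation}

Lower bounds have been studied mostly for the types $A_j$. B.~Segre \cite{Seg} produced nodal surfaces as inverse images under branched coverings of $\PP^3$. Chmutov \cite{Chm} obtained about $\frac5{12}d^3$ nodes from Chebyshev polynomials and their analogues in two variables. Labs \cite{Lab} extended this to all $A_j$, replacing the Chebyshev polynomials by Belyi polynomials with many degenerate critical points. See \cite{Esc} for recent work in that direction.

For the type $D_4$, the best examples that we know of in the literature are due to Bonnaf\'e \cite{Bon1,Bon2}. Using invariants of complex reflection groups, he proved that
$$
\mu_{D_4}(8)\ge48,\qquad \mu_{D_4}(12)\ge160,\qquad \mu_{D_4}(24)\ge1440 .
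$$
Segre's covering, which raises general coordinates to the $m$-th power, turns the last example into surfaces of degree $d=24m$ with $1440m^3=\frac5{48}d^3$ points of type $D_4$.

We prove in Theorem \ref{th:main} that
\begin{equation}\label{eq:main}
\mu_{D_4}(d)\ge\frac18\,d(d-2)^2\qquad\text{for all even } d\ge4 .
\end{equation}
This exceeds $\frac5{48}d^3$ for every even $d\ge24$. Asymptotically, it reaches $117/128$, or about $91\%$, of the bound \eqref{eq:miyaoka}, in place of about $76\%$. We do not determine the exact asymptotic constant, and odd degrees are not treated.

Like Segre, we take inverse images of a fixed surface, and like Chmutov and Labs, we use functions of one variable with few critical values. Our coverings of $\PP^3$ are symmetric cubes of rational functions. Such maps are familiar in complex dynamics, see \cite{Ued,GHK}. The main point is the choice of the fixed surface. It is a quadratic cone which creates $D_4$ points in two ways: over its vertex, and over three points where it osculates certain conics. Each of the two sources supplies about $d^3/16$ points.

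\subsubsection*{Organization of this paper}
Section \ref{sec:sym} fixes the notation for symmetric products and recalls how to recognize a $D_4$ point. The cone is introduced and studied in Section \ref{sec:cone}. Section \ref{sec:rational} provides the rational functions. In Section \ref{sec:surfaces} we find all singular points of the resulting surfaces and deduce \eqref{eq:main}. Explicit examples of small degrees are given in Section \ref{sec:examples}.

\section{Symmetric products and simple singularities}\label{sec:sym}

\subsection{Divisors of degree three on the line}

We identify $\PP^3$ with the space of effective divisors $[x]+[y]+[z]$ on $\PP^1$, by means of the quotient map
$$
\pi:(\PP^1)^3\to\PP^3,\qquad
(x,y,z)\mapsto(e_0:e_1:e_2:e_3)=(1:x+y+z:xy+yz+zx:xyz).
$$
If $x,y,z$ are distinct, then $\pi$ is a local isomorphism at $(x,y,z)$. Near a divisor $[x]+2[y]$ with $x\ne y$, local coordinates on $\PP^3$ are given by a coordinate of the point near $x$, together with the sum and the product of the coordinates of the two points near $y$.

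Let $f=A/B$ be a rational function of degree $k$, with $A$ and $B$ coprime. Its \emph{symmetric cube} is the map
$$
f^{(3)}:\PP^3\to\PP^3,\qquad [x]+[y]+[z]\mapsto[f(x)]+[f(y)]+[f(z)].
$$
The four polynomials $B(x)B(y)B(z)\,e_i(f(x),f(y),f(z))$ are symmetric and have degree at most $k$ in each variable. Hence they are forms of degree $k$ in $e_0,\dots,e_3$. These forms have no common zero and define $f^{(3)}$. In particular, the inverse image of a quadric is a surface of degree $2k$.

\subsection{Nodes and points of type $D_4$}

A singular point of a surface is a \emph{node} if the quadratic part of its local equation is non-degenerate. For the type $D_4$ we use the following standard case of the classification of semi-quasihomogeneous germs.

\begin{lemma}[see \cite{AGV}]\label{lemma:D4}
Give the variables $v,u,w$ the weights $\frac12,\frac13,\frac13$. Let $c\ne0$, and let $h(u,w)$ be a cubic form with three distinct linear factors. Then a surface germ
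$$
cv^2+h(u,w)+(\text{terms of weight greater than }1)=0
$$
is of type $D_4$.
\end{lemma}

\section{A quadratic cone and osculating conics}\label{sec:cone}

\subsection{The cone and its symmetric equation}

Consider the quadratic cone
\begin{equation}\label{eq:cone}
Q\ :\ 3(e_1+e_3)^2+8e_0(e_0+e_1)=0 .
\end{equation}
Its vertex $(0:0:1:0)$ is the divisor $[0]+2[\infty]$. In the affine part of $(\PP^1)^3$, the surface $\pi^{-1}(Q)$ is the zero set of
\begin{equation}\label{eq:Phi}
\Phi(X,Y,Z)=3P^2+8(1+X+Y+Z),\qquad P=X+Y+Z+XYZ .
\end{equation}
The partial derivatives are
\begin{equation}\label{eq:partials}
\Phi_X=6P(1+YZ)+8,\qquad \Phi_Y=6P(1+XZ)+8,\qquad \Phi_Z=6P(1+XY)+8 .
\end{equation}
At infinity we use the coordinates $\eta=1/Y$ and $\zeta=1/Z$. The local equations are then
\begin{align}
\zeta^2\Phi&=3\bigl(1+XY+(X+Y)\zeta\bigr)^2+8\zeta+8(1+X+Y)\zeta^2,\label{eq:one-infinity}\\
\eta^2\zeta^2\Phi&=3(X+\eta+\zeta+X\eta\zeta)^2+8\eta\zeta(\eta+\zeta)+8(1+X)\eta^2\zeta^2 .\label{eq:two-infinities}
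\end{align}

\begin{lemma}\label{lemma:smooth}
The surface $\pi^{-1}(Q)$ has the following properties.
\begin{itemize}
\item[(a)] The polynomials $\Phi,\Phi_X,\Phi_Y,\Phi_Z$ have no common zero in $\CC^3$.
\item[(b)] At a point of the surface with $X,Y$ finite and $Z=\infty$, the derivative of \eqref{eq:one-infinity} with respect to $\zeta$ is not zero.
\item[(c)] The only point of the surface with $Y=Z=\infty$ is $(0,\infty,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that the three derivatives \eqref{eq:partials} vanish. Then $P\ne0$ and $XY=YZ=ZX$. So either two of the coordinates are zero, or all three are equal.

If $X=Y=0$, then $P=Z=-4/3$, and $\Phi=8/3\ne0$.

If $X=Y=Z$ and $\Phi=0$, we get a multiple root of
$$
g(t)=\Phi(t,t,t)=3t^6+18t^4+27t^2+24t+8 .
$$
To exclude this, it suffices to show that $g$ has no multiple root modulo $5$. We have $g'=6h$, where $h=3t^5+12t^3+9t+4$. A common root of $g$ and $h$ is a root of
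$$
r_1=\tfrac12(g-th)=3t^4+9t^2+10t+4
\quad\text{and}\quad
r_2=h-tr_1=3t^3-10t^2+5t+4 .
$$
Modulo $5$, we have $r_1-tr_2=4(t^2-t+1)$. The root therefore satisfies $t^3=-1$, and then $r_2=3t^3+4=1$, a contradiction.

(b) At such a point $1+XY=0$, so the derivative equals $8$.

(c) For $\eta=\zeta=0$, the expression \eqref{eq:two-infinities} equals $3X^2$. The divisor $3[\infty]=(0:0:0:1)$ does not lie on $Q$.
\end{proof}

\subsection{Three osculating conics}

Let $\theta_1,\theta_2,\theta_3$ be the cube roots of $2$, and set
\begin{equation}\label{eq:aj}
a_j=\theta_j-1,\qquad t_j=\frac1{1-\theta_j^2},\qquad j=1,2,3.
\end{equation}

\begin{proposition}\label{prop:osculation}
For each $j$, the quartic polynomial $t\mapsto\Phi(a_j,t,t)$ has a root of multiplicity exactly three at $t_j$, and one simple root.
\end{proposition}

\begin{proof}
We drop the index $j$ and put $r=1+at$. Then $aP(a,t,t)=r^2-(1-a^2)$, which gives
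\begin{equation}\label{eq:quartic}
a^2\Phi(a,t,t)=3r^4-6(1-a^2)r^2+16ar+3(1-a^2)^2-8a(a+2)(1-a).
\end{equation}
Let $\rho=\theta/(1+\theta)$. From $\theta^3=2$ we get $a(1+\theta)^3=3(\theta-1)(1+\theta+\theta^2)=3$. Consequently,
$$
3\rho^3=2a,\qquad 3\rho^2=\frac{2a}{\rho}=\frac{2(\theta^2-1)}{\theta}=2\theta-\theta^2=1-a^2 .
$$
Moreover, $2a(a+2)=2\theta^2-2=(1-a)(1+a)^2$. The constant term of \eqref{eq:quartic} is thus $-(1-a^2)^2=-9\rho^4$, and
$$
a^2\Phi(a,t,t)=3r^4-18\rho^2r^2+24\rho^3r-9\rho^4=3(r-\rho)^3(r+3\rho).
$$
Finally, $\rho\ne0$, and $r=\rho$ corresponds to $t=1/(1-\theta^2)$.
\end{proof}

\begin{remark}
The divisors which contain a given point $a$ form a plane in $\PP^3$, and those of the form $[a]+2[t]$ form a conic in that plane. Proposition \ref{prop:osculation} says that, for $a=a_1,a_2,a_3$, this conic osculates the plane section of $Q$. The coefficients in \eqref{eq:cone} were chosen to make this happen for three values of $a$.
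\end{remark}

\subsection{Admissible sets of critical values}

For finite $X$ and $Y$, we regard $\Phi(X,Y,\cdot)$ as a binary quadratic form, with two roots in $\PP^1$. With $s=X+Y$ and $p=XY$, we have
$$
\Phi=3(1+p)^2Z^2+\bigl(6s(1+p)+8\bigr)Z+3s^2+8s+8 .
$$
Its discriminant is $-32R(X,Y)$, where
\begin{equation}\label{eq:R}
R(X,Y)=1+6p+3p^2+3ps(1+p).
\end{equation}

\begin{definition}\label{def:admissible}
A finite set $V\subset\CC\setminus\{0\}$ containing $a_1,a_2,a_3$ is \emph{admissible} if:
\begin{itemize}
\item[(i)] $\Phi(c,c',c'')\ne0$ and $R(c,c')\ne0$ for all $c,c',c''\in V$, not necessarily distinct;
\item[(ii)] for $c\in V\setminus\{a_1,a_2,a_3\}$, the polynomial $t\mapsto\Phi(c,t,t)$ has no multiple root.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemma:admissible}
The set $\{a_1,a_2,a_3\}$ is admissible. So is $\{a_1,a_2,a_3,b_1,b_2\}$, for all $(b_1,b_2)$ in a non-empty Zariski open subset of $\CC^2$.
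\end{lemma}

\begin{proof}
The numbers $a_j$ are algebraic integers. We reduce them modulo a prime ideal above $3$ in the splitting field of $t^3-2$. Since $(\theta_j+1)^3\equiv\theta_j^3+1\equiv0$, we have $a_j\equiv-2\equiv1$. Formulas \eqref{eq:Phi} and \eqref{eq:R} now give
$$
\Phi(a_i,a_j,a_l)\equiv32\not\equiv0,\qquad R(a_i,a_j)\equiv1 .
$$
This proves the first statement.

For the larger set, each condition in (i) asks that a certain polynomial in $(b_1,b_2)$ does not vanish. None of these polynomials is identically zero, because none vanishes at $b_1=b_2=a_1$. Condition (ii) holds for all but finitely many $c$, because the quartic $\Phi(1,t,t)=3(1+t)^4+16(1+t)$ has simple roots.
\end{proof}

\section{Rational functions with many triple points}\label{sec:rational}

By a \emph{triple point} of a rational function we mean a point of $\PP^1$ where its local degree is $3$. By the Riemann--Hurwitz formula, a function of degree $k$ has at most $k-1$ triple points. We need functions which attain this bound, or nearly so, and take only the values $a_1,a_2,a_3$ at those points.

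Let $\omega=e^{2\pi i/3}$. We call a positive integer a \emph{norm} if it is of the form $m^2+mn+n^2$ with $m,n\in\ZZ$, that is, if it equals $|\alpha|^2$ for some $\alpha\in\ZZ[\omega]$. The functions in part (a) below are classical: up to M\"obius transformations, they are Latt\`es maps of type $(3,3,3)$, see \cite{Mil} and also \cite{PP}. We recall a construction of them, since part (b) depends on it.

\begin{proposition}\label{prop:rational}
Let $k$ be a positive integer, and let $a_1,a_2,a_3,b_1,b_2$ be distinct points of $\PP^1$.
\begin{itemize}
\item[(a)] If $k$ is a norm, there is a rational function of degree $k$ whose critical points are $k-1$ triple points, all lying over $\{a_1,a_2,a_3\}$.
\item[(b)] If $k$ is not a norm, there is a rational function of degree $k$ whose critical points are $k-2$ triple points lying over $\{a_1,a_2,a_3\}$, and one simple critical point over each of $b_1$ and $b_2$.
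\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $k=|\alpha|^2$. On the ring $\ZZ[\omega]/(\alpha)$, which has $k$ elements, consider the permutations
$$
\sigma_1(u)=\omega u,\qquad\sigma_2(u)=\omega u+1,\qquad\sigma_3(u)=\omega u-\omega^2 .
$$
They satisfy $\sigma_j^3=1$ and $\sigma_1\sigma_2\sigma_3=1$. The group they generate is transitive, as it contains the translations by $1$ and by $\omega$.

The fixed points of $u\mapsto\omega u+c$ are the solutions of $(1-\omega)u=c$. If the prime $1-\omega$ does not divide $\alpha$, each $\sigma_j$ has one fixed point. If it does, then $\sigma_1$ has three fixed points, while $\sigma_2$ and $\sigma_3$ have none. In both cases there are three fixed points in total, and hence $(3k-3)/3=k-1$ cycles of length three.

Riemann's existence theorem gives a connected covering of $\PP^1$ of degree $k$ with monodromy $\sigma_j$ around $a_j$. Its total ramification is $2(k-1)$, so its genus is zero.

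(b) By a theorem of Liouville, the number of representations of a positive integer by the form $m^2+mn+n^2+m'^2+m'n'+n'^2$ is $12$ times the sum of its divisors prime to $3$, see \cite{Wil}. In particular, a representation exists. As $k$ is not a norm, we get $k=k_1+k_2$ with two norms $k_1$ and $k_2$.

Let $\sigma_1,\sigma_2,\sigma_3$ act on the disjoint union of the sets constructed in (a) for $k_1$ and $k_2$. Let $\sigma_4=\sigma_5$ be a transposition of an element of the first set with an element of the second. The five permutations generate a transitive group, and their product is $1$. The first three have $k-2$ cycles of length three in total. The corresponding covering, with $\sigma_4,\sigma_5$ assigned to $b_1,b_2$, has total ramification $2(k-2)+2$, so again its genus is zero.
\end{proof}

\section{Surfaces with many $D_4$ singularities}\label{sec:surfaces}

\subsection{Singular points of the inverse image of the cone}

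For a rational function $f$ of degree $k$, let $S_f$ be the surface of degree $2k$ whose equation is obtained by substituting $f^{(3)}$ into \eqref{eq:cone}.

\begin{theorem}\label{th:singularities}
Let $f$ be a rational function of degree $k\ge2$ whose critical values lie in an admissible set $V$. Suppose that all its critical points over $\{a_1,a_2,a_3\}$ are triple points, and let $\tau$ be their number. Then $S_f$ is reduced and irreducible, and its singular locus consists of exactly
$$
k^2\ \text{nodes}\qquad\text{and}\qquad (k+\tau)\binom k2\ \text{points of type } D_4 .
$$
\end{theorem}

\begin{proof}
The points $0$ and $\infty$ are not in $V$. Neither is $t_j$, by Definition \ref{def:admissible}(i) and the equality $\Phi(a_j,t_j,t_j)=0$. Each of these points thus has $k$ distinct preimages under $f$.

Let $D=[x]+[y]+[z]$ be a singular point of $S_f$, and put $X=f(x)$, $Y=f(y)$, $Z=f(z)$. The composition of a local equation of $S_f$ with $\pi$ has vanishing differential at $(x,y,z)$. Up to a unit, that composition is a local equation of $\pi^{-1}(Q)$ composed with $f\times f\times f$. Therefore:
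\begin{itemize}
\item[$(*)$] for each of the points $x,y,z$ which is not critical for $f$, the corresponding partial derivative of the local equation of $\pi^{-1}(Q)$ vanishes at $(X,Y,Z)$.
\end{itemize}

We distinguish cases by the number of critical points among $x,y,z$, counted with repetitions. It cannot be three, since $\Phi$ has no zero on $V^3$.

Suppose that $x$ and $y$ are critical and $z$ is not. Since $R(X,Y)\ne0$, the point $Z\in\PP^1$ is a simple root of the form $\Phi(X,Y,\cdot)$. This contradicts $(*)$.

Suppose that only $x$ is critical. Then $X\ne0,\infty$. By $(*)$ and parts (b), (c) of Lemma \ref{lemma:smooth}, both $Y$ and $Z$ are finite, and $\Phi_Y=\Phi_Z=0$. From \eqref{eq:partials} we get $P\ne0$ and $XZ=XY$, so $Y=Z$. This common value is a multiple root of $t\mapsto\Phi(X,t,t)$. By Definition \ref{def:admissible}(ii) and Proposition \ref{prop:osculation}, we have $(X,Y,Z)=(a_j,t_j,t_j)$ for some $j$.

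If none of the three points is critical, then $(*)$ and Lemma \ref{lemma:smooth} show that $(X,Y,Z)=(0,\infty,\infty)$, up to order.

Four kinds of divisors are left. In all of them, $x$ is different from $y$ and $z$.

\smallskip
\emph{Case 1: $f(x)=0$, $f(y)=f(z)=\infty$, and $y\ne z$.}
The functions $X$, $\eta=1/Y$, $\zeta=1/Z$ are local coordinates on $\PP^3$ at $D$. We may replace the first one by $v=X+\eta+\zeta+X\eta\zeta$. By \eqref{eq:two-infinities}, the surface is given by
$$
3v^2+8\eta\zeta(\eta+\zeta)+8(1+X)\eta^2\zeta^2=0 .
$$
This is a $D_4$ point by Lemma \ref{lemma:D4}. There are $k\binom k2$ such divisors.

\smallskip
\emph{Case 2: $f(x)=0$, $f(y)=\infty$, and $y=z$.}
Now $s=\eta+\zeta$, $p=\eta\zeta$, and $v=X+s+Xp$ are local coordinates. The quadratic part of \eqref{eq:two-infinities} is $3v^2+8ps+8p^2$, so $D$ is a node. There are $k^2$ such divisors.

\smallskip
\emph{Case 3: $x$ is a triple point over $a_j$, $f(y)=f(z)=t_j$, and $y\ne z$.}
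There are local coordinates $u,v,w$ at $D$ in which
$$
X=a_j+w^3,\qquad Y=t_j+u+v,\qquad Z=t_j+u-v .
$$
We have $Y+Z=2(t_j+u)$ and $YZ=(t_j+u)^2-v^2$. The equation is thus a polynomial in $w^3$, $u$, and $v^2$. By Proposition \ref{prop:osculation}, it has the form
$$
c_1w^3+c_2u^3+c_3v^2+(\text{terms of weight greater than }1)=0,\qquad c_2\ne0 .
$$
Here $c_1=\Phi_X$ and $c_3=-6a_jP$, both evaluated at $(a_j,t_j,t_j)$. At that point $\Phi_Y=\Phi_Z$ by symmetry, and $\Phi_Y+\Phi_Z=0$ because $t_j$ is a multiple root. So $\Phi_Y=\Phi_Z=0$. It follows that $c_1\ne0$ by Lemma \ref{lemma:smooth}(a), and that $P\ne0$ by \eqref{eq:partials}, whence $c_3\ne0$. By Lemma \ref{lemma:D4}, this is a $D_4$ point. There are $\tau\binom k2$ such divisors.

\smallskip
\emph{Case 4: $x$ is a triple point over $a_j$, $f(y)=t_j$, and $y=z$.}
Local coordinates are $w$, $s=Y+Z$, and $p=YZ$. The equation is
$$
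3(X+s+Xp)^2+8(1+X+s)=0,\qquad X=a_j+w^3 .
$$
Its derivative with respect to $p$ at $D$ is $6a_jP$, which is not zero, as we saw in Case 3. These divisors are smooth points of $S_f$.

\smallskip
This gives the stated singular locus. A non-reduced or reducible surface in $\PP^3$ is singular along a curve, so $S_f$ is reduced and irreducible.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{th:main}
Let $d\ge4$ be even. There is an irreducible surface of degree $d$ in $\PP^3$ whose singular locus consists of $d^2/4$ nodes and $N$ points of type $D_4$, where
$$
N=\begin{cases}
\frac18\,d(d-1)(d-2), & \text{if } d/2=m^2+mn+n^2 \text{ for some integers } m,n;\\[4pt]
\frac18\,d(d-2)^2, & \text{otherwise.}
\end{cases}
$$
\end{theorem}

\begin{proof}
Let $k=d/2$. By Lemma \ref{lemma:admissible}, there is an admissible set of five elements $a_1,a_2,a_3,b_1,b_2$. We apply Theorem \ref{th:singularities} to the function given by Proposition \ref{prop:rational}. It has $\tau=k-1$ in the first case and $\tau=k-2$ in the second, and $(k+\tau)\binom k2$ takes the stated values.
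\end{proof}

Together with \eqref{eq:miyaoka}, this gives:

\begin{corollary}
$\displaystyle\frac18\le\limsup_{d\to\infty}\frac{\mu_{D_4}(d)}{d^3}\le\frac{16}{117}$.
\end{corollary}

\begin{remark}
Since $\tau\le k-1$ for every rational function of degree $k$, no other choice of $f$ in Theorem \ref{th:singularities} gives a constant larger than $1/8$.
\end{remark}

\section{Surfaces of small degrees: $d=6,8,24$}\label{sec:examples}

In this section, $M$ is the M\"obius transformation which takes $0,1,\infty$ to the points $a_1,a_2,a_3$ of \eqref{eq:aj}. All counts follow from Theorem \ref{th:singularities} with $V=\{a_1,a_2,a_3\}$.

\subsection{A surface of degree $6$}

The function $f(x)=M(x^3)$ has $k=3$ and $\tau=2$. The sextic $S_f$ has $9$ nodes and $15$ points of type $D_4$.

\subsection{A surface of degree $8$}

Consider the function
$$
\varphi(x)=\frac{x^3(2-x)}{2x-1},\qquad\text{for which}\qquad
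\varphi(x)-1=-\frac{(x-1)^3(x+1)}{2x-1}.
$$
Its critical points are the triple points $0,1,\infty$, and each of them is fixed. For $f=M\circ\varphi$ we have $k=4$ and $\tau=3$. The octic $S_f$ has $16$ nodes and $42$ points of type $D_4$.

\subsection{A surface of degree $24$}

The function
$$
\psi(x)=\frac{2x^3-1}{x^3+1}
$$
has two triple points, with the values $2$ and $-1$. These values are the non-critical preimages of $0$ and $1$ under $\varphi$. The composition $f=M\circ\varphi\circ\psi$ therefore has $k=12$ and $\tau=3\cdot3+2=11$. The surface $S_f$ has degree $24$, and its singular locus consists of $144$ nodes and $23\cdot66=1518$ points of type $D_4$.

The table compares the numbers of $D_4$ points in several degrees. In degrees $8$ and $12$, Bonnaf\'e's surfaces remain better.
\begin{center}
\begin{tabular}{l|ccccccc}
$d$ & 6 & 8 & 12 & 14 & 18 & 24 & 26\\
\hline
Bonnaf\'e \cite{Bon1,Bon2} & & 48 & 160 & & & 1440 & \\
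Theorem \ref{th:main} & 15 & 42 & 150 & 273 & 612 & 1518 & 1950\\
Upper bound \eqref{eq:miyaoka} & 20 & 53 & 198 & 323 & 711 & 1736 & 2222
\end{tabular}
\end{center}

\end{document}
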